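# Existence and Mass Patterns of Soliton Multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a gapped phase with fusion category symmetry $\mathcal C$ and vacua $\mathcal M$, particles and solitons form representations of the strip algebra, labelled by the dual category $\mathcal C^*_{\mathcal M}$. This tells us which multiplets can occur. We determine which must occur, and with what masses, for infinite anyon chains at any coupling in the phase. We prove that every representation appears at finite energy, that stable multiplets exist and generate $\mathcal C^*_{\mathcal M}$, and that the lowest energies of the sectors are subadditive under fusion. Conversely, every pattern of lowest energies and stable multiplets obeying our conditions is realized by a finite-range Hamiltonian. As applications we give an exact criterion for when particle-soliton degeneracy is unavoidable, and we show that every Hamiltonian in the fully broken Haagerup phase has a stable multiplet of three particles and twelve solitons.

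## 1 Introduction

Non-invertible symmetry has become a practical tool for studying strongly coupled systems in two dimensions. When spontaneously broken, it can force a particle and a soliton to have equal mass [2], and it modifies the crossing relations of their scattering [3]. Córdova, Holfester and Ohmori [1] organized these degeneracies into representations of the strip algebra, a weak Hopf algebra that also appears in [4]. Their framework has been extended to more general junctions [5] and to fermionic theories [6].

Representation theory gives a conditional statement: if one member of a multiplet is a stable excitation, so are the others. It does not show that any multiplet is present, and it does not relate the masses of different multiplets. The strongest general statement we know in this direction is that of Chen and Chen [7]. Assuming a description by massive kinks, they argue that the stable multiplets together must connect all vacua, and they leave the rest to the dynamics. In this work we determine exactly how much freedom the dynamics has in choosing the stable charges and the mass threshold of each sector. We work on the lattice, where the existence of the excitations can be proved.

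### 1.1 Non-Invertible Symmetry on the Infinite Chain

#### 1.1.1 The Strip Algebra and Its Commutant

Let $\mathcal C$ be a unitary fusion category and $\mathcal M$ an indecomposable unitary module category, whose simple objects $m,n$ label the vacua. The dual category $\mathcal D=\mathcal C^*_{\mathcal M}$ acts on $\mathcal M$ from the right. We call its simple objects $\alpha,\beta,\gamma$ *charges*. The main result of [1] is the equivalence $\mathrm{Rep}(\mathbf{Str}_{\mathcal C}(\mathcal M))\simeq\mathcal D$, under which a charge becomes the irreducible multiplet

$$R_\alpha=\bigoplus_{m,n}\mathrm{Hom}(n,m\otimes\alpha).\tag{1.1}$$

Its quiver has one arrow $m\to n$ for each copy of $n$ in $m\otimes\alpha$. Loops are particles and the other arrows are solitons.

A set of charges *generates* $\mathcal D$ if every charge occurs in a non-empty tensor product of its members. We will use the standard fact that each charge obeys $1\subset\alpha^{\otimes k}$ for some $k\ge1$ [8, §3.7].

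Fix an object $X=1\oplus Y$ of $\mathcal D$ such that the summands of $Y$ generate $\mathcal D$. The corresponding anyon chain [9, 10] assigns to an interval $I\subset\mathbb Z$ the Hilbert space

$$\bigoplus_{m,n}\mathrm{Hom}(n,m\otimes X^{\otimes I})=\bigoplus_\alpha R_\alpha\otimes\mathrm{Hom}(\alpha,X^{\otimes I}).\tag{1.2}$$

The strip algebra acts on the factors $R_\alpha$. Its commutant is the algebra of symmetric operators $\mathcal A_I=\mathrm{End}(X^{\otimes I})$. We write $\mathcal A$ for the norm closure of the union of the $\mathcal A_I$.

A site is *empty* in the summand $1$ and *occupied* in the summand $Y$. The empty interval is an isometry $\Omega_I:1\to X^{\otimes I}$, and it defines a state $\omega_0(A)=\Omega_I^\dagger A\,\Omega_I$. This is the fixed-point state of the phase $\mathcal M$. In (1.2) it gives one vacuum for each $m$. Fixed-point chains built on other input modules have site object $Z\otimes\bar Z$ for a module functor $Z$, and take the present form after regrouping to $X=\bar Z\otimes Z$.

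Padding with empty sites gives the infinite-volume spaces

$$\mathcal K_\alpha=\bigoplus_{\sigma\subset\mathbb Z\ \text{finite}}\mathrm{Hom}(\alpha,Y^{\otimes\sigma}),\qquad \mathcal H=\bigoplus_\alpha R_\alpha\otimes\mathcal K_\alpha .\tag{1.3}$$

Here the *configuration* $\sigma$ is the set of occupied sites. Let $\mathcal K'_\alpha$ be the part with $\sigma\neq\emptyset$. It differs from $\mathcal K_\alpha$ only for $\alpha=1$, where the vacuum is removed.

#### 1.1.2 Gapped Phases

A symmetric Hamiltonian is a translation-invariant sum $H=\sum_I\Phi(I)$ over intervals, with $\Phi(I)\in\mathcal A_I$ self-adjoint and $\|\Phi(I)\|$ decaying faster than every power of $|I|$. We say that $H$ is *in the phase* $\mathcal M$ if the following hold.

- **(P1)** Exactly one translation-invariant state $\omega$ on $\mathcal A$ minimizes the energy density.
- **(P2)** In the GNS representation of $\omega$, the Hamiltonian has $\omega$ as its unique ground state, with a gap $\Delta>0$.
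- **(P3)** We have $\omega=\omega_0\circ u$, where $u$ is the finite-time evolution under a time-dependent symmetric Hamiltonian with uniform decay bounds.

Symmetry-related vacua agree on $\mathcal A$, so (P1) allows symmetry breaking and only excludes accidental extra vacua. Condition (P3) is the usual definition of a phase, motivated by quasi-adiabatic continuation along gapped paths [11]. We assume no small parameter, integrability or conservation of particle number. The algebra $\mathcal A$ acts on (1.3) through $u$.

### 1.2 Summary of Results and Applications

Let $\Sigma_\alpha$ be the momentum-energy spectrum on $\mathcal K'_\alpha$. Let $\Sigma^{\rm st}_\alpha$ consist of those $(p,E)$ for which $E$ is an isolated eigenvalue of finite multiplicity at momentum $p$. These points describe stable multiplets of type $R_\alpha$. Define the *thresholds* and the set of *stable charges* by

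$$\ell(\alpha)=\min\{E:(p,E)\in\Sigma_\alpha\},\qquad \mathcal S=\{\alpha:\Sigma_\alpha^{\rm st}\ne\emptyset\}.\tag{1.4}$$

Call a function $\ell$ on charges *subadditive* if

$$\ell(\alpha)\le\ell(\beta)+\ell(\gamma)\quad\text{whenever }\alpha\subset\beta\otimes\gamma .\tag{1.5}$$

Let $\mathcal S_\ell$ be the set of $\alpha$ for which all these inequalities are strict. Our results hold for every $\mathcal C$, $\mathcal M$ and $X$ as above.

- **(A) Sectors.** For every $H$ in the phase, each $\mathcal K_\alpha$ contains finite energy states, and every finite energy state is a density matrix on $\bigoplus_\alpha\mathcal K_\alpha$.
- **(B) Spectrum.** For every $H$ in the phase, the stable multiplets determine the entire spectrum through the fusion rules:
$$\Sigma_\alpha=\bigcup_{n\ge1}\ \bigcup_{\alpha\subset\beta_1\otimes\cdots\otimes\beta_n}\left(\Sigma^{\rm st}_{\beta_1}+\dots+\Sigma^{\rm st}_{\beta_n}\right).\tag{1.6}$$
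- **(C) Classification.** A pair $(\ell,\mathcal S)$ arises from some $H$ in the phase **if and only if** $\ell$ is finite, positive and subadditive and $\mathcal S\supseteq\mathcal S_\ell$. In that case $H$ can be chosen of finite range. In particular, a set of charges is the stable set of some $H$ if and only if it generates $\mathcal D$.

Statement (C) is our main result. Generation is strictly stronger than the connectivity of [7], as we show in Section 5.2.

Several ingredients have a history. Additivity of the spectrum under composition of solitons is known in algebraic field theory [12], and generation is a relative of the completeness of charged spectra [13]. Sectors of fusion chains have been studied with operator algebras [14, 15], and excitations have been labelled by dual categories in tensor network calculations [16]. Isolated bands have been constructed at weak coupling [17] and are taken as a hypothesis in [18]. Our proof of (B) follows the strategy of the Hunziker–van Winter–Zhislin theorem [19, Thm. XIII.17], which was applied to the XXZ chain at fixed particle number in [20]. Here the number of excitations is unbounded and they obey general fusion rules.

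We do not prove (A)–(C) for continuum field theories. There, the necessary conditions in (C) follow by the argument of Section 3.3 if one assumes that every sector is non-empty and that (1.6) holds. Lorentz invariance adds $\ell(\bar\alpha)=\ell(\alpha)$, and we make no claim that it adds nothing else.

## 2 Properties of Finite Energy States

In this section we show that the energy controls the number of occupied sites, and we deduce (A).

### 2.1 Basic Estimates

Appendix A shows that, after conjugating by $u$ and regrouping terms, we may assume

$$\omega=\omega_0,\qquad \Phi(I)\,\Omega_I=0\quad\text{for all }I.\tag{2.1}$$

Let $n_x$ be the projector onto an occupied site, $N_I=\sum_{x\in I}n_x$ and $N=\sum_xn_x$. The projector $P_I=1-\Omega_I\Omega_I^\dagger$ obeys $P_I\le N_I$, and (2.1) says that $\Phi(I)=P_I\Phi(I)P_I$. Set

$$\varphi_r=\|\Phi([1,r])\|,\qquad M_k=\sum_rr^k\varphi_r,\qquad t_r=\sum_{s>r}s\varphi_s .$$

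On $\mathcal K'_\alpha$ we use the norms $\|\psi\|_\pm=\|N^{\pm1/2}\psi\|$.

Suppose that $B_I=P_IB_IP_I$ and $\|B_I\|\le b_{|I|}$. Since $\sum_{|I|=r}P_I\le rN$, the Cauchy–Schwarz inequality gives

$$\Big\|\sum_IB_I\psi\Big\|_-\le\Big(\sum_rrb_r\Big)\|\psi\|_+ .\tag{2.2}$$

Let $H^{(r)}$ keep only the terms with $|I|\le r$, and let $f$ have Lipschitz constant $\lambda$. Then

$$\|H\psi\|_-\le M_1\|\psi\|_+,\qquad \|(H-H^{(r)})\psi\|_-\le t_r\|\psi\|_+,\qquad \|[H,f(N)]\psi\|_-\le2\lambda M_2\|\psi\|_+ .\tag{2.3}$$

For the last bound, note that $\Phi(I)$ commutes with $N-N_I$ and that $\|f(N)-f(N-N_I)\|\le\lambda|I|$.

### 2.2 Gluing

Take finitely supported vectors $\psi\in\mathcal K'_\beta$ and $\chi\in\mathcal K'_\gamma$, and an isometry $v:\alpha\to\beta\otimes\gamma$. With $T$ the unit translation, define for large $R$

$$\psi\times\chi=(\psi\otimes T^R\chi)\,v\in\mathcal K'_\alpha .$$

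Inner products multiply under $\times$, because $\beta$ and $\gamma$ are simple. A term of $H$ that meets neither support annihilates this vector. So for fixed $r$ and large enough $R$,

$$H^{(r)}(\psi\times\chi)=H^{(r)}\psi\times\chi+\psi\times H^{(r)}\chi .\tag{2.4}$$

By (2.3), the expected energies of unit vectors therefore add as $R\to\infty$.

Choose $k$ with $1\subset\alpha^{\otimes k}$ and glue $k$ copies of a unit vector $\psi\in\mathcal K'_\alpha$ into $\mathcal K'_1$. Then (P2) gives $k\langle\psi,H\psi\rangle\ge\Delta$. There are finitely many charges, so for some $\mu>0$,

$$H\ge\mu\quad\text{on finitely supported vectors of every }\mathcal K'_\alpha .\tag{2.5}$$

### 2.3 A Peierls Bound

We now strengthen (2.5) to

$$cN\le H\le M_1N\quad\text{for some }c>0.\tag{2.6}$$

The upper bound is in (2.3). For the lower bound we average over windows, in the spirit of finite-size gap criteria [21].

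Let $E_I:\mathcal A\to\mathcal A_I$ be the compression that sets all sites outside $I$ to be empty, and put $H^{[I]}=\sum_JE_I\Phi(J)$. This is the compression of $H$ to configurations inside $I$. It annihilates $\Omega_I$, and (2.5) gives

$$H^{[I]}\ge\mu P_I .\tag{2.7}$$

Partition $\mathbb Z$ into blocks $I$ of length $L$. The difference $H-\sum_IH^{[I]}$ comes only from intervals $J$ that are cut by the partition. Each contributes $\Phi(J)-\sum_IE_I\Phi(J)$. Since $E_I\Phi(J)$ lies in $\mathcal A_{I\cap J}$ and annihilates $\Omega_{I\cap J}$, this contribution is at least $-2\varphi_{|J|}N_J$. An interval $J$ is cut by at most $|J|$ of the $L$ possible partitions. Summing over them gives

$$LH\ge A_L-2M_2N,\qquad A_L:=\sum_{|I|=L}H^{[I]} .\tag{2.8}$$

Next we use (P1). For every $\delta>0$ there is an $\eta>0$ such that, for all large $L=|I|$,

$$H^{[I]}\ge\eta\,(N_I-\delta L).\tag{2.9}$$

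Suppose not. Then there are $\eta_j\to0$, $L_j\to\infty$ and states $\phi_j$ on $\mathcal A_{I_j}$ with

$$0\le\phi_j(H^{[I_j]})<\eta_j\big(\phi_j(N_{I_j})-\delta L_j\big).$$

These states have occupation density above $\delta$ and energy density below $\eta_j$. Average $\phi_j\circ E_{I_j}$ over the $L_j$ translations that bring a site of $I_j$ to the origin. Boundary terms change the energy density by $O(1/L_j)$. Any weak limit point is thus translation invariant, with energy density zero and occupation density at least $\delta$. This contradicts (P1), since the minimizer $\omega_0$ has both densities zero.

Compressing (2.9) by $P_I$ and using (2.7), we find

$$H^{[I]}\ge\eta N_I-\eta\delta LP_I\ge\eta N_I-\frac{\eta\delta L}{\mu}H^{[I]} .$$

Summing over $I$ gives

$$A_L\ge\frac{\eta L}{1+\eta\delta L/\mu}\,N .$$

The coefficient tends to $\mu/\delta$ as $L\to\infty$. Choose $\delta=\mu/(4M_2)$, and then $L$ so large that the coefficient exceeds $3M_2$. Now (2.8) gives (2.6) with $c=M_2/L$.

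Thus $H$ is a closed positive form on the form domain of $N$, and it defines a self-adjoint operator. By (2.3), both $H$ and $[H,N]$ are form-bounded by $N$. The commutator theorem [19, Thm. X.36] then makes the finitely supported vectors a core. The operators $H_I=\sum_{J\subset I}\Phi(J)$ converge to $H$ on this core, so $H$ generates the infinite-volume dynamics.

### 2.4 Superselection Sectors

A state $\phi$ of $\mathcal A$ has *finite energy* if $\sup_I[\phi(H_I)-\omega(H_I)]<\infty$. Each $\mathcal K'_\alpha$ is non-zero because $Y$ generates $\mathcal D$, and its finitely supported vectors have finite energy.

Conversely, let $\phi$ have finite energy. We have $\|H_I-H^{[I]}\|\le2M_1$, and (2.6) gives $H^{[I]}\ge cN_I$. Hence $\sum_x\phi(n_x)<\infty$, and $\epsilon_I=\sum_{x\notin I}\phi(n_x)$ tends to zero as $I$ grows.

For $A\in\mathcal A_J$ with $J\supset I$, put $q=\prod_{x\in J\setminus I}(1-n_x)$. Then $qAq=E_I(A)q$ and $\phi(1-q)\le\epsilon_I$. It follows that

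$$|\phi(A)-\phi(E_IA)|\le3\sqrt{\epsilon_I}\,\|A\| .$$

Each $\phi\circ E_I$ is a density matrix on $\bigoplus_\alpha\mathcal K_\alpha$, so the same holds for their norm limit $\phi$. This proves (A).

The projector onto configurations inside $I$ is a strong limit of the operators $q$. On its range $\mathcal A_I$ acts as the full algebra $\bigoplus_\alpha\mathrm{End}\,\mathrm{Hom}(\alpha,X^{\otimes I})$. The $\mathcal K_\alpha$ are therefore irreducible and mutually inequivalent, and symmetric operators obey no selection rules beyond those of the strip algebra.

## 3 The Spectrum and the Fusion Rules

In this section we prove (B) and the necessary conditions in (C).

### 3.1 Stable Multiplets

Recording the position of the leftmost occupied site identifies $\mathcal K'_\alpha$ with $\ell^2(\mathbb Z)\otimes\mathcal F_\alpha$, where $\mathcal F_\alpha$ contains the configurations with $\min\sigma=0$. A Fourier transform decomposes $H$ into operators $H_\alpha(p)$ on $\mathcal F_\alpha$, with $T=e^{ip}$.

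Only terms with $|I|>|x|$ can move the leftmost site by $x$. By (2.2), the corresponding Fourier coefficient of

$$B(p)=N^{-1/2}H_\alpha(p)N^{-1/2}$$

has norm at most $t_{|x|}$, which is summable. So $B(p)$ is norm continuous, and $c\le B(p)\le M_1$. The inverse $H_\alpha(p)^{-1}$ is then norm continuous too, and $\Sigma_\alpha$ is the closed set of $(p,E)$ with $E\in\mathrm{spec}\,H_\alpha(p)$.

An isolated eigenvalue of finite multiplicity persists at nearby momenta, with a continuous finite-rank spectral projector. It gives wave packets whose configurations have large diameter only with small probability, uniformly in time. This is the sense in which $\Sigma_\alpha^{\rm st}$ describes stable excitations. By (1.3) they come in copies of $R_\alpha$.

Write $\Sigma_\alpha^{\rm ess}=\Sigma_\alpha\setminus\Sigma^{\rm st}_\alpha$. For given $(p,E)$, define the seminorm

$$\mathsf d(\psi)=\|(H-E)\psi\|_-+\|(T-e^{ip})\psi\| .$$

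By (2.6), unit vectors with $\mathsf d(\psi)\le1$ have $\|\psi\|_+$ bounded by a constant depending on $E$. Appendix B establishes two versions of Weyl's criterion:

- $(p,E)\in\Sigma_\alpha$ if and only if there are unit vectors $\psi_j$ with $\mathsf d(\psi_j)\to0$.
- $(p,E)\in\Sigma^{\rm ess}_\alpha$ if and only if these vectors can be chosen to *escape*. This means that, for every $R$, the weight of configurations of diameter at most $R$ tends to zero.

### 3.2 The Continuum

We claim that

$$\Sigma^{\rm ess}_\alpha=\bigcup_{\alpha\subset\beta\otimes\gamma}\left(\Sigma_\beta+\Sigma_\gamma\right).\tag{3.1}$$

For the inclusion $\supseteq$, take points of $\Sigma_\beta$ and $\Sigma_\gamma$ with approximate eigenvectors $\psi$ and $\chi$. We may take these finitely supported, since $\mathsf d$ is continuous in $\|\cdot\|_+$. By (2.3) and (2.4), at the sum of the two points we have

$$\mathsf d(\psi\times\chi)\le\mathsf d(\psi)+\mathsf d(\chi)+t_r\big(\|\psi\|_++\|\chi\|_++\|\psi\times\chi\|_+\big)$$

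for large $R$. Taking $r$ and then $R$ large produces an escaping sequence.

For the inclusion $\subseteq$, let $\psi_j$ be an escaping sequence for $(p,E)$, with $\|\psi_j\|_+\le C$. Fix a small $\epsilon>0$. We proceed in three steps.

*Bounding the occupation number.* Let $f$ equal $1$ on $[0,K/2]$, vanish on $[K,\infty)$, and be linear in between. By (2.3), the vectors $\psi'_j=f(N)\psi_j$ obey

$$\|\psi'_j-\psi_j\|\le C\sqrt{2/K},\qquad \mathsf d(\psi'_j)\le\mathsf d(\psi_j)+4M_2C/K .$$

Fix $K$ so that both errors are at most $\epsilon$. Fix $r$ with $t_rC\le\epsilon$.

*Finding an unused length scale.* A *spacing* is the distance between two consecutive occupied sites. Consider the $q$ disjoint windows $(\rho-r,\rho+r]$ with $\rho=2r,4r,\dots,2qr$. Each configuration in $\psi'_j$ has fewer than $K$ spacings. So for some $\rho$, depending on $j$, the configurations with a spacing in that window have weight at most $K/q$. Delete them.

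Also delete the configurations with no spacing above $\rho$. These have diameter at most $2qrK$, so their weight tends to zero.

The deleted vector has norm at most $\sqrt{K/q}+o(1)$. On vectors with $N\le K$ we have $\mathsf d(\xi)\le(M_1\sqrt K+|E|+2)\|\xi\|$. Choosing $q$ and then $j$ large, we are left with a vector $\psi$ such that

$$\|\psi\|\ge1-2\epsilon,\qquad\|\psi\|_+\le C,\qquad\mathsf d(\psi)\le3\epsilon .$$

*Cutting.* Introduce the two-cluster space

$$\hat{\mathcal K}=\bigoplus_{\sigma_1,\sigma_2\ne\emptyset}\mathrm{Hom}(\alpha,Y^{\otimes\sigma_1}\otimes Y^{\otimes\sigma_2})=\bigoplus_{\beta,\gamma}\mathrm{Hom}(\alpha,\beta\otimes\gamma)\otimes\mathcal K'_\beta\otimes\mathcal K'_\gamma .$$

It carries $\hat T=T\otimes T$, $\hat N=N\otimes1+1\otimes N$ and $\hat H=H\otimes1+1\otimes H$. The joint spectrum of $\hat T$ and $\hat H$ is the right side of (3.1). That set is closed, since momenta are compact and energies are bounded below. The first two bounds of (2.3), and (2.6), hold for the hatted operators.

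Let $W$ split a configuration at its leftmost spacing above $\rho$, and let it vanish if there is no such spacing. It is a partial isometry into $\hat{\mathcal K}$, isometric on $\psi$, and it intertwines $T,N$ with $\hat T,\hat N$.

Consider a term $\Phi(I)$ with $|I|\le r$ acting on a configuration of $\psi$. By (2.1), it acts only if $I$ contains an occupied site, and it leaves one behind. It changes the spacings that enter $I$ by less than $r$, and all spacings inside $I$ are shorter than $r$. As $\psi$ has no spacing in the window, no spacing crosses the value $\rho$. The term also meets only one of the two clusters. Therefore

$$WH^{(r)}\psi=\hat H^{(r)}W\psi,\qquad\text{so}\qquad\hat{\mathsf d}(W\psi)\le\mathsf d(\psi)+2t_rC\le5\epsilon .$$

Since $\epsilon$ is arbitrary, $(p,E)$ lies in the joint spectrum on $\hat{\mathcal K}$. This proves (3.1).

### 3.3 Constraints on Masses

A point of $\Sigma_\alpha$ with energy $E$ is either stable or, by (3.1) and (2.5), a sum of two points with energies at most $E-\mu$. Repeating this ends after finitely many steps and gives the inclusion $\subseteq$ in (1.6). The reverse inclusion follows by applying (3.1) along a fusion tree. This proves (B).

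Every $\Sigma_\alpha$ is non-empty, so $\mu\le\ell(\alpha)<\infty$, and (1.6) shows that $\mathcal S$ generates $\mathcal D$. By (3.1), the lowest energy in $\Sigma^{\rm ess}_\alpha$ is

$$\min_{\alpha\subset\beta\otimes\gamma}\big(\ell(\beta)+\ell(\gamma)\big).$$

Hence $\ell$ is subadditive. If $\alpha\in\mathcal S_\ell$, the lowest point of $\Sigma_\alpha$ lies strictly below this energy and is stable. So $\mathcal S_\ell\subseteq\mathcal S$, which completes the necessary conditions in (C).

## 4 Realizing Mass Patterns

We now show that there are no other constraints. The chain $X$ is kept fixed throughout.

### 4.1 Hamiltonians with Prescribed Bands

Let $\mathcal S$ be any generating set. For each $\beta\in\mathcal S$ choose a smooth, positive, non-constant function $\varepsilon_\beta$ on the momentum circle. For a non-empty word $w=\beta_1\otimes\cdots\otimes\beta_n$ in $\mathcal S$, set

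$$\Gamma_w=\Big\{\Big(\sum_kp_k,\ \sum_k\varepsilon_{\beta_k}(p_k)\Big)\Big\}.$$

We construct a Hamiltonian in the phase for which

$$\Sigma_\alpha=\bigcup_{\alpha\subset w}\Gamma_w,\qquad\Sigma^{\rm ess}_\alpha=\bigcup_{\alpha\subset w,\ n\ge2}\Gamma_w .\tag{4.1}$$

Each charge occurs in infinitely many powers of $Y$, since the unit occurs in one. Choose distinct lengths $r_\beta$ and isometries $v_\beta:\beta\to Y^{\otimes r_\beta}$, and let $r_*=\max r_\beta$.

A *run* is a maximal block of consecutive occupied sites. Split $Y^{\otimes r_\beta}$ into the range of $v_\beta$ and its complement. A run of length $r_\beta$ in that range is a *molecule* of type $\beta$. All other runs are *defective*. The Hamiltonian has two kinds of terms.

- *Hopping.* For $x,y\in\mathbb Z$ let $I=[\min(x,y)-1,\ \max(x,y)+r_\beta]$. Let $V_x:\beta\to X^{\otimes I}$ place $v_\beta$ on $[x,x+r_\beta-1]$ and leave the rest of $I$ empty. We include $\langle y|\varepsilon_\beta(\hat p)|x\rangle\,V_yV_x^\dagger$, where $e^{i\hat p}$ is the shift on $\ell^2(\mathbb Z)$.
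- *Penalties.* We add an energy $U>0$ for each defective run of length at most $r_*$, and for each set of $r_*+1$ consecutive occupied sites.

These terms decay rapidly and obey (2.1). They preserve the ordered list of runs and the positions of the defective ones, and they act trivially on the fusion space of the runs.

In each resulting block, $H$ is a constant penalty plus a compression of $\sum_k\varepsilon_{\beta_k}(\hat p_k)$. The compression is to those positions at which the runs keep their order and are separated by empty sites. So a molecule costs at least $\min\varepsilon_\beta$, and a defective run of length $s$ costs at least $Us/(r_*+1)$.

Hence $H\ge cN$ for some $c>0$, which gives (P2). It also bounds the energy density of any translation-invariant state $\phi$ below by $c\,\phi(n_0)$, which gives (P1). Condition (P3) holds with $u=\mathrm{id}$.

Consider a block without defective runs, whose molecules form the word $w$. The slice of $\Gamma_w$ at total momentum $p$ is the continuous image of a connected torus. It is therefore an interval $[a_w(p),b_w(p)]$, with endpoints continuous in $p$. The compression commutes with total momentum and preserves the inequalities

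$$a_w(p)\le\sum_k\varepsilon_{\beta_k}(\hat p_k)\le b_w(p).$$

The spectrum of the block is thus contained in $\Gamma_w$, so no bound states form. Only finitely many words contribute below any given energy. Conversely, a single molecule has spectrum $\Gamma_\beta$, and then (3.1) shows that $\Gamma_w\subset\Sigma_\alpha$ whenever $\alpha\subset w$.

The remaining blocks have energy at least $U$. We show that they add nothing when $U$ is large. Fix a word $w_0\supset\alpha$, a charge $\beta\in\mathcal S$, and $k$ with $1\subset\beta^{\otimes k}$. The word $w_0\otimes\beta^{\otimes kj}$ contains $\alpha$. Letting $w_0$ absorb the surplus momentum shows that, at every $p$ and for large $j$, its slice contains

$$\big[\,C_0+kj\min\varepsilon_\beta,\ \ kj\max\varepsilon_\beta\,\big],$$

with $C_0$ independent of $j$ and $p$. Because $\varepsilon_\beta$ is not constant, consecutive intervals eventually overlap. So the sets $\Gamma_w$ cover all momenta above some energy, and we take $U$ above that energy for every $\alpha$.

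This proves the first equation of (4.1). The second follows from (3.1).

### 4.2 Prescribed Thresholds and Stable Charges

Let $\ell$ be finite, positive and subadditive, and let $\mathcal S\supseteq\mathcal S_\ell$. A charge outside $\mathcal S_\ell$ saturates one of the inequalities (1.5), with $\beta$ and $\gamma$ strictly lighter. By induction, every $\alpha$ occurs in a word in $\mathcal S_\ell$ with $\sum_k\ell(\beta_k)=\ell(\alpha)$. In particular $\mathcal S$ generates $\mathcal D$. By subadditivity, no word containing $\alpha$ has a smaller sum.

Choose momenta $p_\beta$ which, together with $2\pi$, are linearly independent over $\mathbb Q$. Apply Section 4.1 with

$$\varepsilon_\beta(p)=\ell(\beta)+1-\cos(p-p_\beta).$$

The Hamiltonian has finite range, and by (4.1) its thresholds are exactly $\ell$. A charge outside $\mathcal S$ occurs only in words with $n\ge2$, so it is not stable.

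For $\alpha\in\mathcal S$, a word containing $\alpha$ can reach the energy $\ell(\alpha)$ only at momentum $\sum_kp_{\beta_k}$. By independence this differs from $p_\alpha$ when $n\ge2$. So $(p_\alpha,\ell(\alpha))$ is stable, and the stable set is exactly $\mathcal S$.

Finally, given any generating set $\mathcal S$, let $\ell(\alpha)$ be the least length of a non-empty word in $\mathcal S$ that contains $\alpha$. This function is subadditive and has $\mathcal S_\ell=\mathcal S$. So every generating set occurs, and the proof of (C) is complete.

## 5 Multiplets

### 5.1 Unavoidable Degeneracies

Statement (C) reduces questions about all Hamiltonians in a phase to finite computations with fusion rules.

- **Counting states.** The least possible value of $\sum_{\alpha\in\mathcal S}\dim R_\alpha$ is the minimum of this sum over generating sets.
- **Identifying a stable charge.** For any proper fusion subcategory, a lightest charge outside it lies in $\mathcal S_\ell$. Indeed, in any splitting of that charge one factor is also outside.
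- **Particle-soliton degeneracy.** Call a charge *mixed* if its quiver has both a loop and an arrow between distinct nodes. Every Hamiltonian in the phase has a mixed stable multiplet if and only if the unmixed charges fail to generate $\mathcal D$.
- **Gaps of different vacua.** The gap above the vacuum $m$ is $\Delta_m=\min\{\ell(\alpha):m\subset m\otimes\alpha\}$, which is at most $\ell(1)$. If $\ell(\bar\alpha)=\ell(\alpha)$ for all charges, then $\ell(1)\le2\ell(\alpha)$. Hence $\Delta_m\le2\Delta_n$ for any two vacua.

In a fully broken phase, $\mathcal M=\mathcal C$ and $\mathcal D\simeq\mathcal C$ [1]. A charge $\alpha\ne1$ is then mixed exactly when $\alpha\subset\bar m\otimes m$ for some simple $m$. Sections 5.3–5.5 concern such phases.

### 5.2 Invertible Symmetry

For an unbroken finite group $G$ we have $\mathcal D=\mathrm{Rep}(G)$, and generation says that the stable particles together form a faithful representation. For fully broken $G$, it says that the stable kinks generate $G$.

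When $\mathbb Z_4$ is broken to $\mathbb Z_2$, there are two vacua and $\mathcal D$ has the fusion rules of $\mathbb Z_2\times\mathbb Z_2$ [22]. One kink multiplet connects the vacua, but no single charge generates $\mathcal D$. At least two stable multiplets must exist, so connectivity is not sufficient.

### 5.3 Fibonacci and $so(3)_k$

For $W\otimes W=1\oplus W$, the charge $W$ always lies in $\mathcal S_\ell$. Every Hamiltonian in the phase therefore has a stable triplet of a soliton, an antisoliton and a particle. The only constraint on the thresholds is

$$\ell(1)\le2\ell(W).$$

The two vacua have gaps $\ell(1)$ and $\min(\ell(1),\ell(W))$. Their ratio takes every value in $[1,2]$, so the factor of two above is optimal. The $\phi_{2,1}$ deformation of the tricritical Ising model has only the triplet [1, 2], which corresponds to the endpoint $2$.

More generally, $so(3)_k$ has integer spins $0\le j\le k/2$, and $m\otimes m$ contains all spins up to $\min(2m,k-2m)$. Every non-zero spin is thus mixed, except the invertible spin $k/2$ when $k\equiv2\pmod4$. For every $k\ge3$, particle-soliton degeneracy is unavoidable. This agrees with the numerical spectra found for $k=3,4,5$ in [7].

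### 5.4 Tambara–Yamagami and $su(2)_k$

For $\mathbf{TY}(A)$, the duality object $D$ is the only charge outside the invertible subcategory. Its $2|A|$ solitons are always stable. It generates by itself, so no other multiplet is required. For $A=\mathbb Z_2=\{1,\eta\}$, the complete set of constraints is

$$\ell(1)\le2\ell(\eta),\qquad\ell(1)\le2\ell(D),\qquad\ell(\eta)\le2\ell(D).$$

For $su(2)_k$ with $k\ge2$, the fusion rules give $\dim R_j=(2j+1)(k+1-2j)$. Some non-invertible spin must be stable, so there is always a stable multiplet with at least $2k$ states. Spin $1/2$ generates and attains this bound. It is the multiplet of the current-current flow discussed in [1]. It has no loops, so particle-soliton degeneracy can be avoided here.

### 5.5 Haagerup

The Haagerup fusion rules [23] have charges $a^i$ and $a^i\rho$, with $i\in\mathbb Z_3$, and

$$\rho\,a=a^{-1}\rho,\qquad\rho\otimes\rho=1\oplus\rho\oplus a\rho\oplus a^2\rho .$$

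The $a^i$ form a proper subcategory, so the lightest of the three charges $a^i\rho$ is stable. Its quiver has three arrows from invertible to non-invertible nodes and three arrows back. It has nine more arrows among the non-invertible nodes, of which three are loops. Every Hamiltonian in the fully broken Haagerup phase therefore has a stable multiplet of three particles and twelve solitons with a common dispersion relation.

## Appendix A: Normal Form of the Hamiltonian

Here we derive (2.1). For $A\in\mathcal A_I$, let $u_r(A)$ be the evolution generated by the terms within distance $r$ of $I$. Lieb–Robinson bounds [24, §3] give, for every $k$,

$$\|u(A)-u_r(A)\|\le C_k\,|I|\,\|A\|\,(1+r)^{-k}.$$

Their proof uses only that operators on disjoint intervals commute, so it applies to $\mathcal A$. Expanding each $u(\Phi(I))$ as a telescoping sum in $r$ gives a rapidly decaying Hamiltonian with ground state $\omega_0$. Conditions (P1) and (P2) carry over under the conjugation.

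We next remove the terms that act on the vacuum. Expand

$$\Phi(I)\Omega_I=e_I\Omega_I+\sum_{J\subset I}\xi_{I,J},$$

where $\xi_{I,J}\in\mathrm{Hom}(1,X^{\otimes J})$ has both endpoints of $J$ occupied and is padded by empty sites. With $C_{I,J}=\xi_{I,J}\Omega_J^\dagger\in\mathcal A_J$, define

$$\Phi'(I)=\Phi(I)-e_I-\sum_{J\subset I}\big(C_{I,J}+C_{I,J}^\dagger\big).$$

This annihilates $\Omega_I$ and has norm at most $2(1+|I|^2)\|\Phi(I)\|$.

A ground state is stationary, so $\omega_0([H,A])=0$ for local $A$. Take $A=\Omega_J\zeta^\dagger$, where $\zeta\in\mathrm{Hom}(1,X^{\otimes J})$ has both endpoints occupied. This gives $\sum_{I\supset J}\langle\zeta,\xi_{I,J}\rangle=0$, and hence $\sum_{I\supset J}C_{I,J}=0$. So $\Phi'$ defines the same dynamics as $\Phi$, and the same energy density up to a constant.

Both regroupings change $H_I-\omega(H_I)$ only by boundary terms, bounded uniformly in $I$. They therefore preserve the notion of finite energy.

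## Appendix B: Weyl's Criterion

By (2.6), $\|\psi\|_-$ is equivalent to $\|H^{-1/2}\psi\|$. The first criterion of Section 3.1 is then the joint spectral theorem for $T$ and $H$. The same argument applies on $\hat{\mathcal K}$.

For the second criterion, suppose $E$ is in the essential spectrum of $H_\alpha(p)$. Take orthonormal $\xi_j\in\mathcal F_\alpha$ with $\|(H_\alpha(p)-E)\xi_j\|\to0$. Their norms $\|\xi_j\|_+$ are bounded. Configurations of bounded diameter span a finite-dimensional subspace of $\mathcal F_\alpha$, so their weight tends to zero. Smear $\xi_j$ over momenta within $1/j$ of $p$. By continuity of $B$, this gives an escaping sequence with $\mathsf d\to0$.

Now suppose $E$ is not in the essential spectrum of $H_\alpha(p)$. Let $F$ be the eigenprojector at $E$, which has finite rank and may be zero. Then $H_\alpha(p)+F-E$ has a bounded inverse from $\|\cdot\|_-$ to $\|\cdot\|_+$. By continuity of $B$, so does $H_\alpha(p')+F-E$, uniformly for $p'$ near $p$. Momenta away from $p$ are controlled by $T-e^{ip}$. Hence

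$$\|\psi\|\le C\big(\mathsf d(\psi)+\|(1\otimes F)\psi\|\big).$$

Since $F$ has finite rank, its restriction to configurations of diameter above $R$ tends to zero in norm as $R\to\infty$. The last term therefore vanishes along any escaping sequence, and $\mathsf d$ cannot tend to zero along such a sequence.
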